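# Universal weight distribution at the boundary of a hexagonal granular packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full distribution ${\cal P}(w)$ of the weights that a hexagonal packing of frictionless discs exerts on a fixed bottom row, in the force network ensemble. For any container and loading that keep the mean forces near the bottom nondegenerate, the weights converge jointly to the level spacings of the Gaussian orthogonal ensemble. In a laterally compressed periodic packing, the bulk weights are instead the spacings of the unitary ensemble. Thus ${\cal P}(w)$ can be linear at the bottom and quadratic in the bulk, although the contact geometry is the same.

---

Much of what is known about granular forces comes from the loads on container walls [1]. The $q$-model [2] gives these loads in closed form, but it balances only vertical forces. Snoeijer, van Hecke, Somfai and van Saarloos [3] stressed that a wall measures the *weight* of a grain, the total vertical force on it from above. In simulations they saw ${\cal P}(w)$ change abruptly near the bottom. They traced this to the number $n_c$ of contacts from above, through the phase-space estimate ${\cal P}(w)\propto w^{n_c-1}$. The tail was later estimated by treating the contact forces as independent [4].

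The force network ensemble [5] respects both components of force balance. It has been solved for small clusters [6], and a Gaussian tail in its bulk is supported by simulations [7] and by an entropy argument [8]. Ostojic and Panja [9] found exact recursions for its response to a point load. None of these works derives ${\cal P}(w)$ at the boundary of a large packing.

Here we do so for the hexagonal packing, where $n_c=2$. We obtain four results.

*(i)* Under a condition on mean forces, the bottom weights have the level-spacing statistics of the Gaussian orthogonal ensemble (GOE), including all correlations.

*(ii)* This needs no lateral precompression, because the horizontal contacts near a fixed bottom row almost never come close to opening.

*(iii)* In a deep, laterally compressed periodic packing, the bottom and bulk weights are exactly the spacings of the circular orthogonal and unitary ensembles (COE and CUE).

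*(iv)* There, the small-weight exponent of a wide bottom sensor grows quadratically with $n_c$.

We use the fact that cumulative loads in successive rows interlace. Interlacing arrays are well studied [10,11], and orthogonal or Pfaffian statistics at a free boundary are known in solvable cases [12]. Once the mapping is made, (iii) follows quickly from Ref. [11]. The main work is (i), where no solvable boundary data are available. Its last step uses a theorem of Bourgade and Huang [13].

***Ensemble.*** Equal, massless, frictionless discs occupy finitely many sites of a triangular lattice. Some are fixed, and the others are in balance under prescribed external loads. The nonnegative balanced contact forces form a polytope, assumed bounded, and $\langle\cdot\rangle$ is the uniform average over it.

Disc $(i,r)$ lies in row $r$ at horizontal position $i+r/2$. Let $a_{i,r}$ and $b_{i,r}$ be the vertical components of the forces from its upper right and upper left neighbors. Let $g_{i,r}/\sqrt3$ be the force from its right neighbor. A free, unloaded disc has weight $W_{i,r}$ and obeys

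$$W_{i,r}=a_{i,r}+b_{i,r}=a_{i,r-1}+b_{i+1,r-1},\qquad g_{i,r}-g_{i-1,r}=2(a_{i,r-1}-a_{i,r}).\tag{1}$$

Vertical balance is solved by cumulative loads $x_{i,r}$, which we call *marks*:

$$a_{i,r}=x_{i,r}-x_{i-1,r+1},\qquad b_{i+1,r}=x_{i,r+1}-x_{i,r}.\tag{2}$$

Marks are defined up to a common translation, and the weights are their spacings, $W_{i,r}=x_{i,r}-x_{i-1,r}$. The inclined forces are nonnegative exactly when the rows interlace, $x_{i,r}\le x_{i,r+1}\le x_{i+1,r}$.

By Prékopa's theorem, any sum $F$ of contact forces has a log-concave law on $[0,\infty)$. Hence [14]

$$\text{density at }0\le\frac1{\langle F\rangle},\qquad {\rm Prob}(F<t)\le\frac t{\langle F\rangle},\qquad\langle F^2\rangle\le2\langle F\rangle^2.\tag{3}$$

***Distribution of weights.*** Consider a sequence of packings that contain a window $1\le i\le n$, $0\le r\le r_n$, with $r_n\to\infty$ arbitrarily slowly. In the window, row $0$ is fixed and the other discs are free and unloaded. Outside it, the container and loads are arbitrary. We assume that throughout the window $\langle g_{i,r}\rangle>0$ for $r\ge1$, and

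$$\frac1n\sum_i\left(\langle F_{i,r}\rangle^2+\langle F_{i,r}\rangle^{-1}\right)\le C\quad(F=a,b),\qquad \langle|g_{i,r}-g_{i',r}|\rangle\le\epsilon_n n,\tag{4}$$

with $C$ fixed and $\epsilon_n\to0$. The first condition says that the mean inclined forces are of order one. The second holds whenever $\langle g\rangle=o(n)$.

**Theorem 1.** *Assume (4). Choose $i$ uniformly and divide the weights $W_{i+j,0}$ by the local average $m^{-1}\sum_{l=1}^mW_{i+l,0}$. As $n\to\infty$ and then $m\to\infty$, any finite set of them converges in law to the corresponding consecutive spacings of the GOE bulk process ${\rm Sine}_1$, with mean spacing one.*

The limiting distribution is therefore the Gaudin–Mehta law [15],

$${\cal P}(w)=\frac{d^2}{dw^2}\det(1-K_+)_{L^2(0,w/2)},\qquad K_+(u,v)=\sum_\pm\frac{\sin\pi(u\pm v)}{\pi(u\pm v)}.\tag{5}$$

The next four sections prove the theorem.

***Interparticle forces near the bottom.*** A self-stress $\delta$ is a change of the forces that preserves balance. One supported in the window is parallel to the polytope, since all forces there have positive mean. The divergence theorem gives

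$$\langle\partial_\delta\phi\rangle=-\sum_e\pi_e\,\delta_e\,\langle\phi\rangle_e.\tag{6}$$

Here $\langle\cdot\rangle_e$ averages over the facet on which contact $e$ opens, and $\pi_e$ is the density of that force at zero. A facet shared by several contacts is counted once.

Take $\phi=1$ and let $\delta$ be an arch. Add $2$ to every $g$ between two discs of row $r$. Along the two lattice lines from each end disc to the bottom, add $1$ on the outer line and subtract $1$ on the inner line. This satisfies (1). By (6) and (3), $2\sum\pi[g]$ along the arch is at most $\sum\langle F\rangle^{-1}$ over the $2r$ inner contacts. Choosing the best ends within $\eta n$ of the sides of the window, (4) gives

$$\sum_{\eta n<i<(1-\eta)n}\pi[g_{i,r}]=O(r/\eta).\tag{7}$$

The sum has of order $n$ terms, yet it stays bounded. This is result (ii).

Now choose $\ell_n\to\infty$ with $\epsilon_nn\ll\ell_n\ll n$. Take $i$ uniform and $i'-i$ uniform in $\{1,\dots,\ell_n\}$. Let $X$ and $X'$ be the arrays of inclined forces seen from $i$ and $i'$. By (3) and (4), every subsequence has a further subsequence on which $(X,X')$ converges in law, with bounded second moments. In the limit all these forces are strictly positive, and the law is invariant under separate horizontal shifts of $X$ and $X'$. We write $\mathbb E$ for its expectation.

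Raising $x_{i,r}$ and lowering $x_{i',r}$ by equal amounts defines a self-stress. It changes the inclined forces at these two marks, and the $g$ of rows $r$ and $r\pm1$ between them. Let $\phi,\psi$ be smooth, compactly supported functions of finitely many inclined forces, vanishing when a force at the moved mark is small. Only horizontal facets then contribute to (6). By (7), the average over $i$ is $O(r\ell_n/\eta n)+O(\eta)$, so in the limit

$$\mathbb E[\partial\phi(X)\,\psi(X')]=\mathbb E[\phi(X)\,\partial\psi(X')],\tag{8}$$

where $\partial$ differentiates in the moved mark.

Decompose the limit into components that are ergodic under the two shifts. Equation (8) holds in almost every component, because invariant events are determined by distant forces. In a component $X$ and $X'$ are independent. Hence $\mathbb E\,\partial\phi=-\theta_r\,\mathbb E\,\phi$, with the same constant $\theta_r$ for both arrays. It follows that any finite set of marks, given all others, has density proportional to $\exp(\sum\theta_rx_{i,r})$ on the convex set where they interlace.

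For $r\ge1$ we have $\theta_r=0$. To see this, let $(l_i,u_i)$ be the interval available to $x_{i,r}$. From (1) and (2),

$$D_i:=a_{i,r}-a_{i,r-1}=(x_{i,r}-l_i)-(u_{i-1}-x_{i-1,r}).\tag{9}$$

In a component, $\mathbb ED=\mathbb E(2x-l-u)$ therefore has the strict sign of $\theta_r$. On the other hand, by (1) and (4) the average of $D_{i'}$ over $i'$ tends to zero in $L^1$. In the full limit law this gives $\mathbb E[D(X')\mid X]=0$. Since $\theta_r$ is a function of $X$, we get $\mathbb E[D(X')\,{\rm sgn}\,\theta_r]=0$, and so $\theta_r=0$ almost surely.

From now on we fix a component. Almost every component has three further properties.

(A) *Almost surely $x_{i,k}\to\infty$ and $x_{i-k,k}\to-\infty$ as $k\to\infty$.* Their distances from $x_{i,0}$ are sums of $k$ forces, one from each layer. By (3), (4) and the harmonic-mean inequality, such a sum is below $t$ with probability at most $Ct/k$.

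(B) *Along a subsequence of $k$, the spacings of row $k$ within distance $O(k)$ of $x_{0,0}$ are almost surely $o(k)$.* Fatou's lemma bounds $\mathbb EW_{0,k}^2$ along a subsequence. Only $O(k)$ indices matter, since $x_{j,0}\le x_{j,k}\le x_{j+k,0}$. Chebyshev's inequality and Borel–Cantelli on a sparser subsequence give the claim.

(C) *Any finite set of marks can be moved to any positions compatible with interlacing, while moving only finitely many others.* Push each other mark only as far as the ordering requires. By (A), finitely many are pushed. The conditional densities above give every neighborhood of the new configuration positive probability.

***From interlacing to splines.*** Write $x_i=x_{i,0}$, $y_i=x_{i-k,k}$ and $d=k-1$. The marks $x_{i-r,r}$, $0\le r\le k$, form an ordered chain between $y_i$ and $x_i$. Call $i$ a *cut* if $x_i<y_{i+1}$. At a cut, the constraints between chains $i$ and $i+1$ hold automatically. By (C) and ergodicity, cuts occur arbitrarily far to either side.

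Fix a finite block of bottom marks. Condition on the other bottom marks and on all rows $r\ge k$, and call this information ${\cal G}_k$. Number the chains between two cuts enclosing the block $1,\dots,M$.

The indicator that two rows $z,z'$ interlace is $\det[\mathbf 1(z_i>z'_j)]$. Integrating out rows $1,\dots,k-1$ by the Cauchy–Binet formula gives $\det[(x_i-y_j)_+^d/d!]$. Since $x_M<y_{M+1}$, triangular column operations replace these powers by the B-splines $B_j$ with knots $y_j,\dots,y_{j+k}$. The conditional density of the block is thus proportional to

$$e^{\theta_0\sum x_i}\det[B_j(x_i)]_{i,j=1}^M.\tag{10}$$

Consider any nonzero, compactly supported spline $S=\sum_{j=1}^Kc_j(u-y_j)_+^d$. By Rolle's theorem each of its first $d+1$ derivatives gains a sign change, so $S$ has at most $K-d-2$ sign changes. Call $S$ *tight* if it has that many. Its coefficients then alternate strictly in sign. Its zeros in $(y_1,y_K)$ are simple, since a multiple zero would give $S''$ too many sign changes.

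Let $S_{k,i}(u)$ be the determinant in (10) with $x_i$ replaced by $u$, normalized to one at $x_i$. *This spline is tight.* Up to a factor, it is the only combination of the $B_j$ that vanishes at the other $M-1$ marks. The $B_j$ span all compactly supported splines on their knots [16], so uniqueness forces its support to be a single interval. If that interval has $K$ knots, the splines supported there have dimension $K-d-1$. By uniqueness again, at least $K-d-2$ of the other marks lie inside it. The determinant is antisymmetric, and nonnegative for ordered arguments, so it changes sign at each of them.

We now use Laguerre's polar derivative,

$${\cal D}_\zeta S=d\,S-(u-\zeta)S'=d\sum_jc_j(\zeta-y_j)(u-y_j)_+^{d-1}.\tag{11}$$

**Lemma.** *Let $S$ be tight, with $d\ge3$. Then $|S|$ is log-concave on each interval where it does not vanish. If $\zeta$ is a knot or lies outside $[y_1,y_K]$, then ${\cal D}_\zeta S$ is tight.*

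*Proof.* Put $R=S/(u-\zeta)^d$, so that ${\cal D}_\zeta S=-(u-\zeta)^{d+1}R'$.

If $\zeta\notin[y_1,y_K]$, the maxima of $|R|$ give $K-d-1$ sign changes of ${\cal D}_\zeta S$. This is the most that (11) allows.

If $\zeta\in[y_1,y_K]$, each sign change of $S$ away from $\zeta$ is followed, going outward, by a maximum of $|R|$. A sign change of $S$ at $\zeta$ is a simple zero and hence also a sign change of ${\cal D}_\zeta S$. This gives $K-d-2$ sign changes. The coefficients in (11) now change sign only $K-2$ times, so there are again no others. The second claim follows.

In neither case can $|R|$ have a valley between two larger values on an interval free of zeros and of $\zeta$, for this would add a sign change. If $|S|^{1/d}$ were not concave, it would dip below a chord. After a slight tilt if necessary, the zero $\zeta$ of that chord would produce such a valley. Hence $|S|^{1/d}$ is concave and $|S|$ is log-concave. ∎

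***Emergence of level repulsion.*** As $k\to\infty$, the laws (10) converge almost surely to the conditional law given ${\cal G}=\bigcap{\cal G}_k$, by backward martingale convergence. They are log-concave. The limit is a conditional average of them, so it has a density, and by (C) it has full support on the simplex of ordered block positions.

For log-concave laws, weak convergence implies locally uniform convergence of the densities inside the support of the limit [17]. Taking larger and larger blocks, $S_{k,i}$ therefore converges to a nonvanishing function $S_i$, locally uniformly away from the other bottom marks. This holds simultaneously for all positions of the block marks.

We show that $S_i$ belongs to the *Laguerre–Pólya class*, the locally uniform limits of real polynomials with only real zeros. Work on an interval free of the other marks, with the origin inside it. By (B), for each real $c\ne0$ there are marks $\zeta$ of row $k$ with $d/\zeta\to c$, so that $\zeta^{-1}{\cal D}_\zeta\to\partial+c$. Each such $\zeta$ is a knot or lies outside the support. The Lemma can thus be applied repeatedly with distinct values of $c$.

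First, all derivatives converge. Suppose tight splines $T_k$ converge locally uniformly to a nonvanishing $T$. Log-concavity bounds $T_k'$ locally. For large $c$, the tight splines $\zeta^{-1}{\cal D}_\zeta T_k$ are then bounded away from zero and infinity on a given compact subinterval. Being log-concave in modulus, they are precompact in its interior. So $T_k'$ converges there, and the argument repeats with $(\partial+c)T$.

It follows from the Lemma, and continuity in the $c_l$, that

$$T'^2-TT''\ge0\qquad\text{for all }T=\prod_l(\partial+c_l)\,S_i,\quad c_l\in\mathbb R.\tag{12}$$

Consider the multi-affine polynomial $p(c_1,\dots,c_j)=\prod_{l\le j}(\partial+c_l)S_i(0)$. The combination $p_{c_1}p_{c_2}-p\,p_{c_1c_2}$ equals the left side of (12) with the first two factors omitted, and likewise for every pair. Brändén [18, Thm. 5.6] proved that if all these combinations are nonnegative on $\mathbb R^j$, then $p$ has no zero with all ${\rm Im}\,c_l>0$. Hence

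$$p(c,\dots,c)=\sum_l\binom jlS_i^{(l)}(0)\,c^{j-l}$$

has only real zeros, for every $j$. By the Pólya–Schur criterion [19], the Taylor series of $S_i$ is an entire Laguerre–Pólya function.

Such a function $h$ obeys $|h(z)/h(0)|\le\exp(|\kappa_1z|+|\kappa_2z^2|/2)$, where $\kappa_j=(\log|h|)^{(j)}(0)$. This bound is locally uniform in the choice of origin, so $S_i$ equals its Taylor series.

To pass through the marks, choose other block positions $t_l$, with splines $S^t_{k,l}$. Interpolation gives $S_{k,i}=\sum_lS_{k,i}(t_l)S^t_{k,l}$, and the right side has an analytic limit away from the $t_l$. Thus $S_i$ is a single Laguerre–Pólya function, whose zeros are exactly the other bottom marks.

Next, move mark $j$ to a nearby position $v$. This replaces $S_i$ by $S_i-tS_j$, with $t=S_i(v)/S_j(v)$, and the new function vanishes only at $v$ and the remaining marks. So the meromorphic function $S_i/S_j$ takes uncountably many values at exactly one point of $\mathbb C$. By Picard's theorem it is a Möbius map, and hence a multiple of $(u-x_j)/(u-x_i)$.

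Consequently $\Xi(u)=e^{\theta_0u}(u-x_i)S_i(u)$ is independent of $i$, up to a constant factor. Let $\Xi_{\rm out}$ be $\Xi$ with the zeros in the block divided out. By Cauchy's determinant, the limit of (10) at block positions $t_l$ is proportional to

$$\prod_{l<l'}|t_l-t_{l'}|\ \prod_l|\Xi_{\rm out}(t_l)|.\tag{13}$$

The function $\Xi_{\rm out}$ is determined by ${\cal G}$, up to a factor. The bottom marks therefore repel exactly as GOE levels do.

***Identifying the limit.*** Place the origin uniformly at random on the load axis (the inverse Palm transform), and rescale to intensity $1/\pi$. The bottom marks become a stationary ergodic point process, and (13) also gives their conditional law in a fixed interval. Since $\Xi$ is Laguerre–Pólya,

$$s(z)=-\frac{\Xi'(z)}{\Xi(z)}=\alpha+\gamma z+\sum_j\left(\frac1{x_j-z}-\frac{x_j}{1+x_j^2}\right),\qquad\alpha\in\mathbb R,\ \gamma\ge0.\tag{14}$$

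This function is stationary, because it was built from conditional laws. Put $H(z,z')=\sum_j(x_j-z)^{-1}(x_j-z')^{-2}$.

Bourgade and Huang [13, Thm. 1.5, $\beta=1$] proved the following. Suppose that a random function of the form (14) has all moments finite, and that

$$\mathbb E\Big[\big(s(z)^2+s'(z)+1\big)\phi+2\sum_lH(z,z_l)\frac{\partial\phi}{\partial s(z_l)}\Big]=0\tag{15}$$

for all nonreal $z,z_l$ and all finite products $\phi=\prod_ls(z_l)$. Then its poles form the ${\rm Sine}_1$ process. We verify both hypotheses.

As in Ref. [20], stationarity controls $s$ at infinity. The bounded analytic function $(s-{\rm i})/(s+{\rm i})$ is the Poisson integral of its boundary values, which have modulus one and almost surely differ from $1$. By the ergodic theorem, $s(Rz)$ tends to a finite constant $s_\infty$ as $R\to\infty$, for ${\rm Im}\,z>0$. This forces $\gamma=0$, and the intensity gives $s_\infty=\kappa+{\rm i}$ with $\kappa$ real.

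Integrate (13) by parts along $\sum_j\xi(x_j)\partial_{x_j}$, where $\xi(u)=\chi(u/R)/(u-z)$. Here $\chi$ is smooth, even and compactly supported on $\mathbb C$, equals one near $0$, and has $\bar\partial\chi(\omega)=O(|{\rm Im}\,\omega|^2)$. The logarithmic derivative of (13) in $x_j$ is $-s_j$, where $s_j$ is the regular part of $s$ at $x_j$.

With $Q=s^2+s'$, the residue of $\xi Q$ at $x_j$ is $2[\xi'(x_j)-\xi(x_j)s_j]$. The Cauchy–Pompeiu formula gives

$$\sum_j[\xi'(x_j)-\xi(x_j)s_j]=\frac{e_R-Q(z)}2,\qquad e_R=-\frac1\pi\int\frac{\bar\partial\chi(\omega)\,Q(R\omega)}{\omega-z/R}\,d^2\omega .$$

For bounded $\omega$, (14) implies $|Q(R\omega)|\le C(1+|s({\rm i}R)|^2)/|{\rm Im}\,\omega|^2$. Dominated convergence and the evenness of $\chi$ then give $e_R\to{\rm Re}\,s_\infty^2=\kappa^2-1$.

As test function take $\phi\,\rho(s({\rm i}R))$. Here $\phi$ is a smooth, compactly supported function of finitely many values $s(z_l)$, conjugates being counted as values at $\bar z_l$. The factor $\rho$ is a smooth cutoff equal to one near $s_\infty$. All terms are then bounded uniformly in $R$. The vector field acts on $\rho$ as $O(1/R)$, and its action on $s(z_l)$ tends to $-H(z,z_l)$. Letting $R\to\infty$ yields (15) for such $\phi$, with $1-\kappa^2$ in place of $1$.

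With $y=|{\rm Im}\,z|$, we have $|s'(z)|\le|s(z)|/y$ and $|H(z,z)|,|H(z,\bar z)|\le|s(z)|/y^2$. Taking $\phi=\rho(s(z))$ and $z={\rm i}y\to{\rm i}\infty$ gives $s_\infty^2+1-\kappa^2=0$. Hence $\kappa=0$.

For the moments we adapt an idea of Ref. [21]. Put $t=|s(z)|^2$, $h=t^qe^{-\epsilon t}$ and $\phi=\overline{s(z)}^{\,2}h$, which is admissible by dominated convergence. Then

$$\mathbb E[t^2h]\le C_{q,z}\,\mathbb E[(t^{3/2}+t+\epsilon t^2)h].$$

This bounds $\mathbb E[t^2h]$ uniformly for small $\epsilon$. All moments are therefore finite, and (15) extends to products.

In almost every component of every subsequential limit, the bottom marks are thus a dilation of ${\rm Sine}_1$. Dividing by the local average removes the dilation. This proves Theorem 1. ∎

***Bottom versus bulk.*** We now take the periodic geometry of Ref. [9], with $N\ge3$ discs per row and a fixed bottom row. Row $L$ carries prescribed positive vertical loads of mean one. One horizontal force per row is prescribed, with $g>N$, so that no horizontal contact can open. Define

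$$\Delta=\prod_{1\le i<j\le N}\left|\sin\frac{\pi(x_j-x_i)}N\right|,$$

regarded as a function of the weights of one row.

**Theorem 2.** *For any top loads, as $L\to\infty$ the bottom weights have density proportional to $\Delta$, the law of COE spacings. If then $r\to\infty$, the weights of row $r$ have density proportional to $\Delta^2$, the law of CUE spacings. At $L=\infty$ and fixed $N$, the small-weight law is ${\cal P}(w)\asymp w$ for $r=0$ and ${\cal P}(w)\asymp w^2$ for every $r\ge1$.*

*Proof.* Horizontal balance gives $\sum_ia_{i,r}=\sum_ib_{i,r}=N/2$ in each layer. The ensemble is therefore a product of kernels ${\sf T}$, each the indicator that two rows of weights can be joined by such a layer. The function $\Delta$ is an eigenfunction of ${\sf T}$ [11, Sec. 2], with eigenvalue $\lambda>0$.

The transpose ${\sf T}^*$ differs from ${\sf T}$ only by a cyclic relabeling. The compact operator ${\sf T}{\sf T}^*$ has a kernel that is positive near the diagonal of the open simplex. By the Perron–Frobenius theorem, $\lambda^2$ is its simple top eigenvalue, so $({\sf T}/\lambda)^L$ tends to the projection on $\Delta$. Row $r$ therefore has density proportional to $\Delta Z_r$, with $Z_r=({\sf T}^*)^r1$. This gives both limits.

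Finally, $Z_r$ is the volume of the layers below row $r$. For $r\ge1$, a disc of weight $w$ must split it between two supports, so $Z_r\le Cw$. Restricting to nearly even splits gives $Z_r\ge cw$ when the other weights stay away from zero. The factor $\Delta$ supplies one more power of $w$. ∎

For $N\to\infty$, the known spacing laws [15] give:

| | ${\cal P}(w)$, $w\to0$ | $\ln{\cal P}(w)$, $w\to\infty$ | $\langle w^2\rangle$ |
|---|---|---|---|
| bottom | $\pi^2w/6$ | $-\pi^2w^2/16$ | 1.286 |
| bulk | $\pi^2w^2/3$ | $-\pi^2w^2/8$ | 1.180 |
| uniform $q$-model [2] | $4w$ | $-2w$ | 1.5 |

Under uniform top loads this packing satisfies (4) at every aspect ratio. By symmetry $\langle a\rangle=\langle b\rangle=1/2$. Given the other rows, the offsets of the marks of one row from the midpoints of their intervals are independent symmetric uniform variables, conditioned to sum to zero. They are negatively correlated [22], so by (1), (3) and (9), $\langle|g_{i,r}-g_{i',r}|\rangle=O(\sqrt N)$. Theorem 1 thus applies however $N$ and $L$ tend to infinity.

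***Changing the boundary.*** Reference [3] proposed enlarging the bottom particles to raise $n_c$. In the deep periodic packing, join $m<N$ adjacent bottom discs into one sensor, which has $n_c=2m$. A small total weight $w$ confines $m+1$ marks to an interval of length $w$. Phase space contributes $w^{m-1}$ and $\Delta$ contributes $w^{m(m+1)/2}$, so

$${\cal P}(w)\asymp w^{(m^2+3m-2)/2}.\tag{16}$$

The exponents are $1,4,8,\dots$, whereas $n_c-1$ gives $1,3,5,\dots$.

***Perspective.*** For the hexagonal packing, the estimate ${\cal P}(w)\propto w$ of Ref. [3] is the first term of the parameter-free law (5). That estimate takes the joint density of the forces from above to be nonzero at the origin. In the bulk of the periodic packing, and for wide sensors, force balance makes this density vanish. A boundary can therefore change ${\cal P}(w)$ within one layer even when $n_c$ does not change.

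The results have definite limits. They concern the force network ensemble on an ordered packing, and not the polydisperse Hertzian packings simulated in Ref. [3]. Condition (4) is a hypothesis, which we have verified only for the periodic packing. The bulk law is proved only under strong lateral compression. The arch behind (7) needs a bottom that can take shear, and it is unavailable if the sum of all horizontal forces is fixed as well. A smooth wall at finite lateral stress thus remains open.

The predictions can be tested with discs on a glued bottom row. Since Theorem 1 gives the joint law, correlations between neighboring sensors provide a sharper test than ${\cal P}(w)$ alone.

---

[1] D. M. Mueth, H. M. Jaeger and S. R. Nagel, Phys. Rev. E **57**, 3164 (1998).

[2] S. N. Coppersmith *et al.*, Phys. Rev. E **53**, 4673 (1996).

[3] J. H. Snoeijer, M. van Hecke, E. Somfai and W. van Saarloos, arXiv:cond-mat/0204277.

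[4] J. H. Snoeijer *et al.*, arXiv:cond-mat/0310202.

[5] J. H. Snoeijer, T. J. H. Vlugt, M. van Hecke and W. van Saarloos, Phys. Rev. Lett. **92**, 054302 (2004).

[6] J. H. Snoeijer *et al.*, arXiv:cond-mat/0407027.

[7] A. R. T. van Eerd *et al.*, arXiv:cond-mat/0702520.

[8] B. P. Tighe, A. R. T. van Eerd and T. J. H. Vlugt, arXiv:0803.0907.

[9] S. Ostojic and D. Panja, arXiv:cond-mat/0409160.

[10] C. Boutillier, arXiv:math/0607162.

[11] A. P. Metcalfe, N. O'Connell and J. Warren, arXiv:0804.3142.

[12] M. Katori and H. Tanemura, Phys. Rev. E **66**, 011105 (2002); D. Betea, J. Bouttier, P. Nejjar and M. Vuletić, arXiv:1704.05809.

[13] P. Bourgade and J. Huang, arXiv:2607.07617.

[14] R. E. Barlow and F. Proschan, *Mathematical Theory of Reliability* (Wiley, 1965), Ch. 2.

[15] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[16] H. B. Curry and I. J. Schoenberg, J. Analyse Math. **17**, 71 (1966).

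[17] M. Cule and R. Samworth, Electron. J. Stat. **4**, 254 (2010).

[18] P. Brändén, Adv. Math. **216**, 302 (2007).

[19] G. Pólya and I. Schur, J. Reine Angew. Math. **144**, 89 (1914).

[20] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[21] P. Bourgade, K. Mody and M. Pain, Commun. Math. Phys. **390**, 1017 (2022).

[22] K. Joag-Dev and F. Proschan, Ann. Statist. **11**, 286 (1983).
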